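\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bbm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\bY}{\mathbf Y}

\begin{document}
\title{Streaming over a DMC with feedback under a hard deadline:\\
the cube-root law and its successors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feedback is known to speed up the approach to capacity if the decoder may stop at a random time, or if the round-trip time is negligible compared to the deadline. In this paper, we consider a hard deadline that spans a fixed number of round trips. A packet arrives in every slot of $n$ channel uses and must be decoded within $T$ slots with error probability $\epsilon$. The channel outputs return to the encoder after $r$ slots. For every non-degenerate discrete memoryless channel (DMC) and all $T$ and $r$, we determine the optimal backoff from capacity to within constant factors, uniformly from polynomially small to exponentially small $\epsilon$. If the deadline is just long enough for one retransmission, the backoff is of order $n^{1/3}\log^{2/3}\frac1\epsilon$ nats per slot, in place of the classical $(n\log\frac1\epsilon)^{1/2}$. As the deadline grows, the power of $n$ descends through $\frac12,\frac13,\frac14,\frac15,\frac18,\frac19,\frac1{16},\frac1{17},\dots$ As the rate $R$ approaches the capacity $C$, the reliability function vanishes like $(C-R)^2$ if $T\le r$, like $(C-R)^{3/2}$ if $T=r+1$, and like $C-R$ if $T\ge r+2$. A pipelined retransmission code attains these orders. The converse holds for all codes with full output feedback. It combines an anti-concentration inequality of Talagrand's type with a proof that the decoder's backlog runs away once it exceeds a critical level. If the feedback is a noisy, uncoded observation of the output, we show that the square-root law returns at every deadline.
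\end{abstract}

\section{Introduction}
This paper studies the transmission of a stream of packets over a DMC with feedback when each packet has a hard deadline. In remote control and tracking, a late packet is as bad as a lost one, and the deadline often leaves time for only one or two exchanges between the terminals. A basic question is: How close to capacity can such a system operate? A block code of length $n$ and error probability $\epsilon$ gives up order $\sqrt{n\log(1/\epsilon)}$ nats, because it must provision for bad noise in advance. An encoder with feedback can instead wait to see the noise and then take channel uses from the next packet. The next packet has its own deadline, however, so the packets cannot be treated one at a time.

The classical gains from feedback concern codes with a random decoding time. Burnashev \cite{Burnashev} found their reliability function, which is linear in $C-R$. Guo and Kostina \cite{GK} showed that its joint source-channel counterpart is unchanged if the source symbols stream into the encoder sufficiently fast. Polyanskiy et al.\ \cite{PPV} showed that the backoff of variable-length codes is at most logarithmic; see \cite{Yavas} for a recent converse. These results constrain only the expected delay and use feedback after every symbol. With finitely many preset decoding times, the backoff achieved by Yavas et al.\ \cite{YKE} is slightly larger than $\sqrt n$. For a single message of fixed blocklength, feedback can change the coefficient of $\sqrt n$ but not the order \cite{WSA}. Guo and Kostina list streaming with limited or noisy feedback among their open directions.

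Hard deadlines for streams were studied by Pinsker \cite{Pinsker} and by Sahai \cite{Sahai}, and they govern the stabilization of unstable plants \cite{SM}. Sahai showed that feedback makes the fixed-delay error exponent linear near capacity, whereas it is quadratic without feedback. In his setting the number of round trips before the deadline tends to infinity. Lee et al.\ \cite{LTK1,LTK2} analyzed the slotted model used here, without feedback. They showed that a deadline of $T$ slots improves the moderate deviations constant by a factor of $T$, so that the square-root law persists. Joshi et al.\ \cite{JKW} studied block-wise feedback for erasure channels within certain classes of schemes. To our knowledge, the order of the backoff between the extremes of no feedback and instantaneous feedback has not been determined for general DMCs.

In this paper, we determine that order for every non-degenerate DMC, every deadline $T$, and every round-trip time $r$ (Theorem~\ref{thm_main}). Let $k=\lceil T/r\rceil$ be the number of rounds available to a packet. For polynomially small $\epsilon$, the optimal rate falls short of $C$ by order $(\log n/n)^{1-\alpha}$, where
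\begin{equation}\label{alpha}
\alpha=\begin{cases}\dfrac1{2^{k-1}+1},& T=(k-1)r+1,\\[2mm] \dfrac1{2^k},&\text{otherwise.}\end{cases}
\end{equation}
Table~\ref{tab} lists the first values. For exponentially small $\epsilon$, only three behaviors remain. Between the quadratic and the linear reliability functions lies a $3/2$-power law, which occurs at the single deadline $T=r+1$.

\begin{table}[h]
\centering
\caption{The power $\alpha$ of $n$ in the optimal backoff}\label{tab}
\begin{tabular}{c|ccccccc}
$T$&1&2&3&4&5&6&7\\\hline
$r=1$&$1/2$&$1/3$&$1/5$&$1/9$&$1/17$&$1/33$&$1/65$\\
$r=2$&$1/2$&$1/2$&$1/3$&$1/4$&$1/5$&$1/8$&$1/9$
\end{tabular}
\end{table}

Our code uses threshold decoding as in \cite{PPV}, and lets retransmissions share slots with new data, as do the hybrid ARQ protocols for fading channels in \cite{TP}. Its retransmission lengths are adapted from Bartroff's multistage sampling of a Brownian motion \cite{Bartroff}, where iterated square roots already appear. That mechanism accounts for the second line of \eqref{alpha}. The first line comes from its interaction with the queue of packets.

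The main difficulty is the converse, since a general code need not retransmit anything and may superimpose old and new packets in any way. We use the fact that an information density at level $G$ fluctuates by order $\sqrt G$, however the information is embedded in the channel input. On the Boolean cube, this is essentially Talagrand's convolution conjecture \cite{Talagrand}. It was proved by Lu et al.\ \cite{LGF}, building on Chen \cite{Chen}, and extended to finite alphabets by Marsh \cite{Marsh}. We need Gaussian lower bounds on both tails, and we derive them by extending Shaposhnikov's martingale proof \cite{Shap}. We then show that clearing a backlog by its deadline wastes capacity, and that this waste feeds the backlog.

The paper is organized as follows. Section~\ref{sec_problem} states the problem. Section~\ref{sec_code} describes the code. Section~\ref{sec_main} gives the optimal backoff and its consequences. Section~\ref{sec_noisy} treats noisy feedback. Complete proofs are in the appendices.

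\textit{Notation:} Logarithms are natural, $[M]\triangleq\{1,\dots,M\}$, and $x^{\pm}\triangleq\max\{\pm x,0\}$. For a sequence, $x^t\triangleq(x_1,\dots,x_t)$, which is empty if $t\le0$. The letters $c$ and $K$ denote positive constants that depend only on the channel, $T$ and $r$. Unless subscripted, they may change from line to line. We write $f\asymp g$ if $cg\le f\le Kg$.

\section{Problem statement}\label{sec_problem}
Fix a DMC $W\colon\mathcal X\to\mathcal Y$ with finite alphabets and capacity $C>0$. We assume that it is \emph{non-degenerate}, i.e., $W(y|x)>0$ for all $x,y$. Let $P_X^*$ be a capacity-achieving input distribution, let $Q$ be its output distribution, and put
\begin{equation}
\imath(x,y)\triangleq\log\frac{W(y|x)}{Q(y)}.
\end{equation}
The function $\imath$ is bounded, and by \cite[Th.~4.5.1]{Gallager},
\begin{equation}\label{kkt}
\sum_yW(y|x)\,\imath(x,y)\le C\quad\text{for all }x\in\mathcal X.
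\end{equation}

Time is divided into slots of $n$ channel uses. The input and output blocks of slot $t$ are $\mathbf X_t$ and $\bY_t$. Packets $S_1,S_2,\dots$ are independent and equiprobable on $[M]$, and $S_i$ arrives at the start of slot $i$. In the terminology of \cite{GK}, this is a discrete streaming source with periodic arrivals.

\begin{definition}[An $(n,M,T,r,\epsilon)$ streaming code]\label{def_code}
Let $T,r\ge1$ be integers. An $(n,M,T,r,\epsilon)$ streaming code consists of:\\
1. common randomness $U$, independent of the packets and of the channel noise;\\
2. encoding functions that form $\mathbf X_t=\mathsf f_t(U,S^t,\bY^{t-r})$, $t=1,2,\dots$;\\
3. decoding functions that form $\hat S_i=\mathsf g_i(U,\bY^{i+T-1})$, such that $\PP[\hat S_i\ne S_i]\le\epsilon$ for all $i\ge1$.
\end{definition}

For fixed $T$ and $r$, let $M^*(n,\epsilon)$ be the largest $M$ for which such a code exists. The \emph{backoff} of a code is $nC-\log M$. Throughout,
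\begin{equation}
L\triangleq\log\frac1\epsilon,\qquad k\triangleq\left\lceil\frac Tr\right\rceil.
\end{equation}

\begin{definition}[Tight deadline]
The deadline is tight if $k\ge2$ and $T=(k-1)r+1$.
\end{definition}
Under a tight deadline, any part of a packet that is not sent in its slot of arrival loses a whole round. If $r=1$, every $T\ge2$ is tight.

To state the results, we define for $x\ge0$
\begin{equation}\label{phi}
\psi(x)\triangleq L+\sqrt{x\log\Big(1+\frac x{L^2}\Big)},\qquad
\varphi_1(x)\triangleq\sqrt{L(L+x)},\qquad
\varphi_{j+1}(x)\triangleq\varphi_j(\psi(x)).
\end{equation}
We will see that $\varphi_j(x)$ is the order of the capacity wasted in delivering $x$ nats in $j$ rounds. We define $\Gamma=\Gamma(n,L)$ by
\begin{equation}\label{Gamma}
\Gamma=\begin{cases}\varphi_{k-1}(nL/\Gamma),&\text{if the deadline is tight},\\ \varphi_k(n),&\text{otherwise.}\end{cases}
\end{equation}
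The first equation has a unique positive solution, since its right side is continuous and decreasing in $\Gamma$.

We work in the range
\begin{equation}\label{range}
n\ge2,\qquad A\log n\le L\le n/A.
\end{equation}
The constant $A$ is chosen after all other constants. Thus $L$, $L/\log n$ and $n/L$ may be taken larger than any constant in the proofs.

\section{Pipelined retransmission code}\label{sec_code}
We present the code for $k\ge2$. It uses constants $a$ and $K_2$ that are fixed in Appendix~\ref{app_ach}.

\emph{Algorithm:}

(i) \emph{Header:} Each slot begins with a header that states how many symbols of each of the $T$ most recent packets follow, oldest first. There are at most $(n+1)^T$ headers. The error exponent of a DMC at rate $C/2$ is positive \cite[Sec.~5.6]{Gallager}, so a header length $h\le KL$ gives maximal error probability at most $e^{-2L}$. We put
\begin{equation}\label{params}
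n'\triangleq n-h,\qquad\gamma\triangleq Cn'-K_2\Gamma,\qquad M\triangleq\lfloor e^{\gamma-2L}\rfloor.
\end{equation}

(ii) \emph{Codebooks:} Every packet has its own codebook of $M$ infinite codewords, with all symbols drawn independently from $P_X^*$ using $U$. The codeword of a packet is sent in consecutive \emph{pieces}. The \emph{deficit} of the packet is $\gamma$ minus the sum of $\imath(X,Y)$ over its symbols sent so far.

(iii) \emph{Clearing rule:} A packet with deficit $G$ and $j$ rounds left requests a piece of length
\begin{equation}\label{rule}
\ell_j(G)\triangleq\begin{cases}0,&G\le0,\\
\lfloor(G-a\psi(G))^+/C\rfloor,&G>0,\ j\ge2,\\
\lceil(G+a\varphi_1(G))/C\rceil,&G>0,\ j=1.\end{cases}
\end{equation}
Every round but the last aims short of the target, and the last aims past it.

(iv) \emph{Schedule:} In slot $i$, the symbols due from older packets are sent first. Let $\rho_i$ be their number.
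\begin{itemize}
\item If the deadline is tight, each residue class of slots and packets modulo $r$ is run as a separate system, so we may assume $r=1$ and $T=k$. Packet $i$ takes all the remaining $n'-\rho_i$ symbols of slot $i$. It then clears its deficit by \eqref{rule} in $k-1$ rounds, in slots $i+1,\dots,i+k-1$.
\item Otherwise, $T\ge(k-1)r+2$. Packet $i$ clears the deficit $\gamma$ by \eqref{rule} in $k$ rounds. As much of the first piece as fits is sent in slot $i$, and the rest in slot $i+1$. The other pieces are sent in slots $i+1+jr$, $j\in[k-1]$.
\end{itemize}
In both cases, the feedback needed to compute a length arrives in time. We call the symbols of packet $i$ in slot $i+1$ its \emph{carry}, and we call its later pieces \emph{minor}.

(v) \emph{Abandoning:} Put
\begin{equation}\label{bdef}
b\triangleq\begin{cases}nL/\Gamma,&\text{if the deadline is tight},\\ n,&\text{otherwise.}\end{cases}
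\end{equation}
If a packet requests a carry longer than $b/4$, or a minor piece longer than $b/(16T^2)$, the request is refused and the packet sends nothing more. Since $b\le n$, this ensures $\rho_i\le b/2\le n'$.

(vi) \emph{Decoding:} At the deadline, the decoder uses the headers to collect the outputs that belong to the packet. It returns the first message whose codeword has total information density at least $\gamma$ with those outputs, or an arbitrary message if there is none.

\section{Optimal backoff from capacity}\label{sec_main}
In this section, we show that no code improves on the code of Section~\ref{sec_code} by more than a constant factor.

\begin{theorem}\label{thm_main}
Fix a non-degenerate DMC with capacity $C>0$, a deadline $T$, and a round-trip time $r$. There exist positive constants $A,c,K$ such that for all $n$ and $\epsilon=e^{-L}$ satisfying \eqref{range},
\begin{equation}\label{main}
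c\,\Gamma(n,L)\le nC-\log M^*(n,\epsilon)\le K\,\Gamma(n,L),
\end{equation}
where $\Gamma$ is defined in \eqref{Gamma}. In particular, if $T=r+1$, then
\begin{equation}\label{cube}
nC-\log M^*(n,\epsilon)\asymp n^{1/3}\Big(\log\frac1\epsilon\Big)^{2/3}.
\end{equation}
\end{theorem}
\begin{proof}[Proof sketch]
The converse is proved in Appendix~\ref{app_conv}. The \emph{backlog} is the negative log-posterior of the packets that have arrived. The \emph{waste} is the log-likelihood ratio of the channel output with respect to $Q$. We show that any code that clears a backlog $x$ in $j$ rounds wastes order $\varphi_j(x)$. A new packet is a backlog of order $n$ with $k$ rounds, which gives the bound $\varphi_k(n)$.

If the deadline is tight, the backlog at the end of a slot has only $k-1$ rounds left. Under a backoff $\Delta$, a slightly noisy stretch of probability much larger than $\epsilon$ raises this backlog to order $nL/\Delta$. If $\varphi_{k-1}(nL/\Delta)$ is much larger than $\Delta$, the waste exceeds the spare capacity. The backlog then keeps growing under typical noise until a deadline is missed.

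Achievability is proved in Appendix~\ref{app_ach}. Each packet uses on average at most $K\Gamma$ more symbols than it needs. The outstanding work therefore behaves like a random walk with drift of order $-\Gamma$ and variance of order $n$ per slot, which rarely reaches the level $b$ in \eqref{bdef}.
\end{proof}

The next two corollaries, and \eqref{cube}, follow by evaluating $\Gamma$ (Appendix~\ref{app_eval}).

\begin{corollary}\label{cor_poly}
Fix $s\ge A$. As $n\to\infty$,
\begin{equation}
C-\frac1n\log M^*(n,n^{-s})\asymp\Big(\frac{\log n}n\Big)^{1-\alpha},
\end{equation}
where $\alpha$ is given by \eqref{alpha} and the constants may also depend on $s$.
\end{corollary}

Let $\epsilon^*(n,R)$ be the infimum of $\epsilon$ over codes with $\log M\ge nR$. Let $\underline E(R)$ and $\overline E(R)$ be the lower and upper limits of $\frac1n\log\frac1{\epsilon^*(n,R)}$ as $n\to\infty$.

\begin{corollary}\label{cor_exp}
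For all $R<C$ sufficiently close to $C$,
\begin{equation}
c(C-R)^p\le\underline E(R)\le\overline E(R)\le K(C-R)^p,\qquad
p=\begin{cases}2,&T\le r,\\3/2,&T=r+1,\\1,&T\ge r+2.\end{cases}
\end{equation}
\end{corollary}

Thus one round trip and one spare slot already give the linear behavior that Sahai \cite{Sahai} obtained with unboundedly many round trips. At polynomially small error probabilities, in contrast, every additional round changes the order of the backoff.

\section{Streaming with noisy feedback}\label{sec_noisy}
In this section, we show that the gains in Theorem~\ref{thm_main} do not survive uncoded noisy feedback. Consider a memoryless channel $\tilde W(y,\tilde y|x)$ with finite alphabets and positive entries, whose $y$-marginal is $W$. The decoder observes $Y$. In place of the feedback in Definition~\ref{def_code}, the encoder observes $\tilde Y$ immediately after each channel use. For example, $\tilde Y$ may be the output of any non-degenerate DMC whose input is $Y$.

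\begin{theorem}\label{thm_noisy}
For every such channel with $C>0$ and every $T$, there exists $A$ such that in the range \eqref{range},
\begin{equation}
nC-\log M^*(n,\epsilon)\asymp\sqrt{n\log\frac1\epsilon}.
\end{equation}
\end{theorem}
\begin{proof}
Appendix~\ref{app_noisy}.
\end{proof}

\section{Conclusion}
We have determined the order of the optimal backoff for streaming over a non-degenerate DMC with feedback, for every deadline and round-trip time (Theorem~\ref{thm_main}). The square-root law holds exactly when the feedback about a packet arrives too late to be used for that packet. The first usable round trip gives a cube-root law and a reliability function of order $(C-R)^{3/2}$.

Several questions remain open. First, we have not found the leading constants or their dependence on $T$. Second, our code uses common randomness and exhaustive decoding, and it would be useful to attain the same orders with low complexity. Third, our encoder needs the channel outputs themselves, and we do not know whether $o(n)$ feedback bits per slot suffice. Finally, the converse does not cover channels whose transition matrix contains zeros.

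\appendices

\section{Properties of $\varphi_j$ and $\Gamma$}\label{app_eval}
The square root in $\psi$ is the geometric mean of two nonnegative concave functions, and its slope at $0$ is $1/L\le1$. Hence $\psi$ and all $\varphi_j$ are increasing, concave, $1$-Lipschitz, and at least $L$. In particular, scaling the argument of $\varphi_j$ by a constant changes its value by at most a constant factor. Moreover,
\begin{equation}\label{props}
\tfrac12\sqrt x\le\psi(x)\le L+x/L,\qquad
\varphi_j(x)\le\varphi_1\big(x+(j-1)L\big)\le\sqrt j\,\varphi_1(x).
\end{equation}
If the deadline is tight, \eqref{props} gives $\Gamma^2\le kL^2+knL^2/\Gamma$, so $\Gamma\le K(nL^2)^{1/3}$. It follows that for every deadline, with $b$ as in \eqref{bdef},
\begin{equation}\label{scales}
L\le\Gamma\le K\sqrt{nL},\qquad \frac{nL}b\le\Gamma,\qquad \frac b{\sqrt{nL}}\ge c\Big(\frac nL\Big)^{1/6}.
\end{equation}
If $T=r+1$, then $\Gamma^2=L^2+nL^2/\Gamma$, so also $\Gamma^3\ge nL^2$. Thus \eqref{main} implies \eqref{cube}.

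\emph{Proof of Corollary~\ref{cor_poly}:} Let $L=s\log n$. For $n^c\le x\le Kn$, both $\psi(x)$ and $\varphi_1(x)$ are of order $\sqrt{xL}$. By induction, $\varphi_j(x)\asymp L(x/L)^{2^{-j}}$ in this range, which contains $nL/\Gamma$ by \eqref{scales}. Substituting in \eqref{Gamma} gives $\Gamma\asymp L(n/L)^\alpha$.

\emph{Proof of Corollary~\ref{cor_exp}:} Fix $\lambda\le1/A$, and let $L=\lambda n$ with $n$ so large that $L^2\ge n$. By \eqref{props}, $\psi(x)\le2L$ for $x\le n$, so $\varphi_j(x)\asymp L$ for $x\le n$ and $j\ge2$. Thus $\Gamma\asymp n\lambda$ if $T\ge r+2$. Also $\Gamma\asymp n\lambda^{2/3}$ if $T=r+1$, and $\Gamma\asymp n\lambda^{1/2}$ if $T\le r$. Now apply \eqref{main} with $\lambda$ equal to a small and then a large constant multiple of $(C-R)^p$.

\section{Converse proof of Theorem~\ref{thm_main}}\label{app_conv}
\subsection{Converse proof}\label{conv_main}
Fix an $(n,M,T,r,\epsilon)$ code and put $\Delta\triangleq nC-\log M$. We define the waste and the backlog by
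\begin{equation}
w_t\triangleq\log\frac{P(\bY_t|U,\bY^{t-1})}{Q^n(\bY_t)},\qquad
B_{i,t}\triangleq\log\frac1{P(S^i|U,\bY^t)}\ge0.
\end{equation}
We write $B_i\triangleq B_{i,i}$, $\mathcal F_{i,t}\triangleq\sigma(U,S^i,\bY^t)$, and $\Omega_{i,t}\triangleq\sum_{s=t+1}^{i+T-1}w_s^+$. By Bayes' rule, for $t\le t'$,
\begin{equation}\label{bayes}
B_{i,t'}=B_{i,t}-F+\sum_{s=t+1}^{t'}w_s,\qquad
F\triangleq\log\frac{P(\bY_{t+1},\dots,\bY_{t'}|\mathcal F_{i,t})}{Q^n(\bY_{t+1})\cdots Q^n(\bY_{t'})}.
\end{equation}
Likewise, if $I_i$ denotes the sum of $\imath(X,Y)$ over the first $i$ slots, then
\begin{equation}\label{balance}
B_i=i\log M-I_i+\sum_{s=1}^iw_s.
\end{equation}

We define the exceptional event
\begin{equation}
\mathcal E_i\triangleq\{B_{i,i+T-1}>1\}\cup\bigcup_{s=i}^{i+T-1}\{w_s<-L\}.
\end{equation}
If $B_{i,i+T-1}>1$, then either $\hat S^i\ne S^i$ or the posterior of $\hat S^i$ is below $1/2$. These events have probabilities at most $i\epsilon$ and $2i\epsilon$, the latter by Markov's inequality. Since $\E[e^{-w_s}]=1$, we obtain
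\begin{equation}\label{exc}
\PP[\mathcal E_i]\le(3i+T)e^{-L}.
\end{equation}
Applying \eqref{bayes} with $t=i$ and $t'=i+T-1$, where $F\le Kn$, we also have
\begin{equation}\label{cap}
B_i\le Kn\quad\text{outside }\mathcal E_i.
\end{equation}

We use three lemmas. The first is the anti-concentration inequality. Its constants depend neither on the blocklength nor on the input distribution.

\begin{lemma}\label{lem_anti}
Fix a non-degenerate DMC $V$ and a positive distribution $Q$ on its output alphabet. There exist $\kappa\in(0,1)$ and $K_1\ge1$ with the following property. Let $X^m$ have any length and any distribution, let $Y^m$ be the output of $V$ used without feedback, and put $F=\log\frac{P_{Y^m}(Y^m)}{Q^m(Y^m)}$. For $G>0$ and $1\le x\le\kappa\sqrt G$, put
\begin{equation}\label{ppm}
p_-\triangleq\PP[F<G-x\sqrt G],\qquad p_+\triangleq\PP[F\ge G+x\sqrt G].
\end{equation}
If $p_-$ and $p_+$ are both at most $1/2$, then both are at least $e^{-K_1x^2}$.
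\end{lemma}
\begin{proof}
Appendix~\ref{pf_anti}.
\end{proof}

The second lemma shows that clearing a backlog causes waste. Put $\epsilon_j\triangleq8^{-j}e^{-L/8}$.

\begin{lemma}\label{lem_waste}
There exist $K_0$ and $c_0>0$ with the following property. Let $j\in[k]$ and $t\ge i-1$ satisfy $(j-1)r<i+T-1-t\le jr$, and let $\beta>0$ satisfy $\varphi_j(\beta)\ge K_0L$. On the event
\begin{equation}\label{hyp}
\big\{B_{i,t}\ge\beta,\ \PP[\mathcal E_i|\mathcal F_{i,t}]\le\epsilon_j\big\},
\end{equation}
it holds that $\E[\min\{\Omega_{i,t},\beta\}\,|\,\mathcal F_{i,t}]\ge c_0\varphi_j(\beta)$.
\end{lemma}
\begin{proof}
Appendix~\ref{pf_waste}.
\end{proof}

The third lemma builds up a backlog. It uses a long stretch of slightly increased noise, as in Sahai's uncertainty-focusing bound \cite{Sahai}.

\begin{lemma}\label{lem_push}
There exists $c_1>0$ such that if $\Delta\le\Delta_0$ and $1\le\Delta_0\le c_1\sqrt{nL}$, then for some $N\in[n^2]$,
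\begin{equation}
\PP[B_N\ge c_1nL/\Delta_0]\ge e^{-L/8}.
\end{equation}
\end{lemma}
\begin{proof}
Appendix~\ref{pf_push}.
\end{proof}

\emph{Step 1: $\Delta\ge cL$.} Suppose that $\Delta\le\eta L$ for a small constant $\eta$. Lemma~\ref{lem_push} with $\Delta_0=\eta L$ gives $B_N\ge c_1n/\eta$ with probability at least $e^{-L/8}$. This probability exceeds $\PP[\mathcal E_N]$ by \eqref{exc} and \eqref{range}. For small $\eta$, this contradicts \eqref{cap}.

\emph{Step 2: $\Delta\ge c\varphi_k(n)$.} Put $\beta=nC/2$, so that $\varphi_k(\beta)\asymp\varphi_k(n)$. If $\log M<\beta$, the claim is immediate, and if $\varphi_k(\beta)<K_0L$, it follows from Step~1. We therefore assume that neither holds.

Since $S_i$ is independent of $(U,S^{i-1},\bY^{i-1})$, we have $B_{i,i-1}\ge\log M\ge\beta$. For $i\le n$, \eqref{exc} and Markov's inequality show that \eqref{hyp}, with $t=i-1$ and $j=k$, has probability at least $1/2$. Lemma~\ref{lem_waste} gives $\E[\Omega_{i,i-1}]\ge c\varphi_k(n)$. We sum over $i\in[n]$, using $\E[w_s]\ge0$ and $\E[w_s^-]\le\E[e^{-w_s}]=1$. With $N=n+T-1$, this yields
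\begin{equation}\label{sumw}
\sum_{s=1}^N\E[w_s]\ge cn\varphi_k(n).
\end{equation}
On the other hand, the output divergence of a code counts against its rate (cf.\ \cite{SV}): by \eqref{kkt},
\begin{equation}\label{budget}
I(S^N;\bY^N|U)+\sum_{s=1}^N\E[w_s]=\E\left[\log\frac{P(\bY^N|U,S^N)}{Q^{nN}(\bY^N)}\right]\le NnC.
\end{equation}
By the independence of the packets and Fano's inequality, the mutual information is at least $n((1-\epsilon)\log M-\log2)$. Hence $(1-\epsilon)\log M\le nC+K-c\varphi_k(n)$. Since $\epsilon\le1/n$ and $\varphi_k(n)\ge L$ is large, the claim follows. This proves the converse unless the deadline is tight.

\emph{Step 3: tight deadlines.} Here $b=nL/\Gamma$ and $\varphi_{k-1}(b)=\Gamma$. By Step~1, we may assume that $\Gamma/L$ exceeds a large constant. Suppose that $\Delta\le\eta\Gamma$ for a small constant $\eta$. By \eqref{scales}, Lemma~\ref{lem_push} applies with $\Delta_0=\eta\Gamma$, and gives $N\le n^2$ with
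\begin{equation}\label{start}
\PP[B_N\ge3b]\ge e^{-L/8}.
\end{equation}

For $m\ge0$, put $i_m\triangleq N+m(T-1)$ and $\mathcal H_m\triangleq\mathcal F_{i_m,i_m}$. Let $\zeta_m$ be the sum of $\imath(X,Y)-\sum_yW(y|X)\imath(X,y)$ over slots $i_m+1,\dots,i_{m+1}$. The random variable
\begin{equation}
\Theta_m\triangleq\min\{\Omega_{i_m,i_m},b\}-\zeta_m-T(\eta\Gamma+L)
\end{equation}
is $\mathcal H_{m+1}$-measurable. By \eqref{balance} and \eqref{kkt},
\begin{equation}\label{incr}
B_{i_{m+1}}-B_{i_m}\ge\Theta_m\quad\text{outside }\mathcal E_{i_m}.
\end{equation}

Let $\nu$ be the first $m$ for which $B_{i_m}<b$ or $\PP[\mathcal E_{i_m}|\mathcal H_m]>\epsilon_{k-1}$. On $\{m<\nu\}$, Lemma~\ref{lem_waste} applies with $i=t=i_m$, $j=k-1$ and $\beta=b$. Since $e^{-y}\le1-y/2$ on $[0,1]$, it gives
\begin{equation}
\E\big[e^{-\min\{\Omega_{i_m,i_m},b\}/b}\,\big|\,\mathcal H_m\big]\le e^{-c_0\Gamma/(2b)}.
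\end{equation}
Hoeffding's lemma gives $\E[e^{\zeta_m/b}|\mathcal H_m]\le e^{Kn/b^2}=e^{K\Gamma/(Lb)}$. By the Cauchy--Schwarz inequality, on $\{m<\nu\}$,
\begin{equation}
\E\big[e^{-\Theta_m/(2b)}\,\big|\,\mathcal H_m\big]
\le\exp\left\{-\frac\Gamma{2b}\Big(\frac{c_0}2-\frac KL-T\eta-\frac{TL}\Gamma\Big)\right\}
\le\exp\left\{-\frac{c_0\Gamma}{8b}\right\}.
\end{equation}
Thus $\exp\{-\frac1{2b}\sum_{l<\min\{m,\nu\}}(\Theta_l-c_0\Gamma/4)\}$ is a nonnegative supermartingale that starts at $1$. By the maximal inequality, with probability at least $1-1/e$ given $\mathcal H_0$,
\begin{equation}\label{ville}
\sum_{l<m}\Theta_l\ge\frac{c_0\Gamma m}4-2b\quad\text{for all finite }m\le\nu.
\end{equation}

By \eqref{exc} and Markov's inequality, the probability that $\mathcal E_{i_m}$ occurs or $\PP[\mathcal E_{i_m}|\mathcal H_m]>\epsilon_{k-1}$ for some $m\le n$ is at most $Kn^3e^{-7L/8}\le e^{-L/2}$. Comparing with \eqref{start}, we see that with positive probability none of these events occurs, $B_N\ge3b$, and \eqref{ville} holds. In that case, induction using \eqref{incr} gives $\nu>m$ and $B_{i_m}\ge b+c_0\Gamma m/4$ for all $m\le n$. At $m=n$ this contradicts \eqref{cap}, since $\Gamma\ge L$ is large. Hence $\Delta>\eta\Gamma$.

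\subsection{Proof of Lemma~\ref{lem_anti}}\label{pf_anti}
The stopping time and the comparison \eqref{compare} below follow Shaposhnikov's argument for the Boolean cube \cite[Sec.~3]{Shap}. We adapt them to general alphabets and replace his second-moment bound by an exponential one. Constants in this proof depend only on $V$ and $Q$.

Put $p(\tau)\triangleq\PP[F\ge\tau]$. We first show that there is $\lambda_0>0$ such that for $\tau\ge1$ and $0<\lambda\le\lambda_0$,
\begin{equation}\label{onestep}
p(\tau)-p(\tau+1)\le Ks\left(\lambda+\frac{\log(1/s)}{\lambda\tau}\right)\quad\text{for both }s=p(\tau)\text{ and }s=1-p(\tau),
\end{equation}
where the right side is $0$ if $s=0$.

Let $\E_Q$ denote expectation with $Y^m\sim Q^m$. Put $f\triangleq P_{Y^m}/Q^m$, $f_t\triangleq P_{Y^t}(Y^t)/Q^t(Y^t)$, $f_0\triangleq1$, and $\mathcal A\triangleq\{f\ge e^\tau\}$. Let $\sigma$ be the first $t$ with $f_t\ge e^\tau$, or $m$ if there is none. Let $P_t$ be the conditional distribution of $Y_t$ given $Y^{t-1}$. Let $v_t$ be the total variation distance between $P_t$ and $Q$ if $t\le\sigma$, and let $v_t=0$ otherwise. Define
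\begin{equation}
\pi_t(y,y')\triangleq\frac{(P_t(y)-Q(y))^+\,(Q(y')-P_t(y'))^+}{v_t}
\end{equation}
if $v_t>0$, and $\pi_t\triangleq0$ otherwise. These weights are functions of $Y^{t-1}$ and sum to $v_t$. For every function $g$,
\begin{equation}\label{transport}
\one\{t\le\sigma\}\sum_y(P_t(y)-Q(y))g(y)=\sum_{y,y'}\pi_t(y,y')(g(y)-g(y')).
\end{equation}

Let $Y^{t\to y}$ be $Y^m$ with its $t$-th symbol replaced by $y$, and put $d_t(y,y')\triangleq\one_{\mathcal A}(Y^{t\to y})-\one_{\mathcal A}(Y^{t\to y'})$. By the definition of $\mathcal A$,
\begin{equation}\label{compare}
e^\tau d_t(y,y')\le f(Y^{t\to y})\,d_t(y,y').
\end{equation}
On $\mathcal A$ we have $\tau\le\log f_\sigma\le\sum_{t\le\sigma}(P_t(Y_t)/Q(Y_t)-1)$. Averaging over $Y_t$ in the $t$-th term, and using \eqref{transport} and \eqref{compare}, we obtain
\begin{equation}\label{chain}
\tau e^\tau Q^m(\mathcal A)\le\sum_{t=1}^m\E_Q\Big[\sum_{y,y'}\pi_t(y,y')f(Y^{t\to y})d_t(y,y')\Big]=\E[\one_{\mathcal A}\,\Xi],
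\end{equation}
where $\Xi\triangleq\sum_{t=1}^m\xi_t$ and
\begin{equation}
\xi_t\triangleq\sum_{y,y'}\pi_t(y,y')\frac{V(y|X_t)}{Q(y)}\left(\frac{\one\{Y_t=y\}}{V(y|X_t)}-\frac{\one\{Y_t=y'\}}{V(y'|X_t)}\right).
\end{equation}
To check the equality in \eqref{chain}, note that given $X^m$ and all the other outputs, $Y_t$ has distribution $V(\cdot|X_t)$. This is where the absence of feedback is used. Averaging over $Y_t$ turns $\one_{\mathcal A}$ times the bracket into $d_t(y,y')$. Finally, $\E[g\,V(y|X_t)/Q(y)]=\E_Q[g\,f(Y^{t\to y})]$ for every function $g$ of the outputs other than $Y_t$.

Next we bound the exponential moments of $\Xi$. Put $\Lambda\triangleq\sum_tv_t^2$. For $t\le\sigma$, we have $\sum_y\sqrt{P_t(y)Q(y)}\le\sqrt{1-v_t^2}\le e^{-v_t^2/2}$. Conditioning successively gives $\E[f_\sigma^{-1/2}e^{\Lambda/2}]\le1$. Since $f_\sigma\le e^\tau/\min_yQ(y)$, it follows that $\E[e^{\Lambda/2}]\le e^{K\tau}$.

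Given $(X^m,Y^{t-1})$, the variable $\xi_t$ has mean zero, and $|\xi_t|\le K_3v_t$ for a constant $K_3$. Hence $\E[e^{\pm2\lambda\Xi-2\lambda^2K_3^2\Lambda}]\le1$. For $\lambda\le\lambda_0\triangleq1/(2K_3)$, the Cauchy--Schwarz and Jensen inequalities give
\begin{equation}
\E[e^{\pm\lambda\Xi}]\le\E[e^{2\lambda^2K_3^2\Lambda}]^{1/2}\le\E[e^{\Lambda/2}]^{2\lambda^2K_3^2}\le e^{K\lambda^2\tau}.
\end{equation}
For an event $\mathcal B$ of probability $s$, Jensen's inequality conditioned on $\mathcal B$ now gives
\begin{equation}
|\E[\one_{\mathcal B}\Xi]|\le s\big(K\lambda\tau+\lambda^{-1}\log(1/s)\big).
\end{equation}
Since $\E[\Xi]=0$, we may bound \eqref{chain} by taking $\mathcal B$ to be either $\mathcal A$ or its complement. As $p(\tau)-p(\tau+1)\le e^{\tau+1}Q^m(\mathcal A)$, this proves \eqref{onestep}.

It remains to iterate \eqref{onestep}. Take $\kappa\le\min\{\lambda_0,1/2\}$ and $\lambda=x/\sqrt G$. Put $J\triangleq\lceil2x\sqrt G\rceil\le3x\sqrt G$ and $\tau_j\triangleq G-x\sqrt G+j$ for $0\le j\le J$. Then $\tau_j\ge G/2\ge1$, and the right side of \eqref{onestep} at $\tau_j$ is at most
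\begin{equation}
\omega s\big(x^2+\log(1/s)\big),\qquad\omega\triangleq\frac{K_4}{x\sqrt G},
\end{equation}
for a constant $K_4\ge1$. Note that $J\omega\le3K_4$. Put $K_1\triangleq2e^{6K_4}$, and decrease $\kappa$ so that $K_1K_4\kappa\le1/2$. Then $\omega K_1x^2\le1/2$.

For the upper tail, put $u_j\triangleq x^2+\log(1/p(\tau_j))$. Since $p_-\le1/2$, we have $u_0\le2x^2$. While $u_j\le K_1x^2$, we have $p(\tau_{j+1})\ge p(\tau_j)(1-\omega u_j)\ge p(\tau_j)e^{-2\omega u_j}$, i.e., $u_{j+1}\le(1+2\omega)u_j$. By induction, $u_j\le2x^2e^{2\omega j}\le K_1x^2$ for all $j\le J$. Thus $p_+\ge p(\tau_J)\ge e^{-K_1x^2}$.

For the lower tail, put $s_j\triangleq1-p(\tau_j)$ and $u_j'\triangleq x^2+\log(1/s_j)$. Since $p_+\le1/2$, we have $u_J'\le2x^2$. By \eqref{onestep}, $s_{j+1}>0$ implies $s_j>0$ and $s_{j+1}\le s_j(1+\omega u_j')$. Hence $(1-\omega)u_j'\le u_{j+1}'$, and $u_0'\le2x^2e^{2\omega J}\le K_1x^2$. Thus $p_-=s_0\ge e^{-K_1x^2}$.

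\subsection{Proof of Lemma~\ref{lem_waste}}\label{pf_waste}
We use induction on $j$. We let $K_0$ and $c_0$ depend on $j$, and take the largest $K_0$ and the smallest $c_0$ at the end. All probabilities are conditioned on a value of $(U,S^i,\bY^t)$ in \eqref{hyp}.

Put $G\triangleq B_{i,t}\ge\beta$ and $t'\triangleq i+T-1-(j-1)r$, so that $t<t'\le t+r$. The inputs in slots $t+1,\dots,t'$ are functions of $(U,S^{t'},\bY^t)$. The channel is therefore used without feedback in these slots, and Lemma~\ref{lem_anti} applies to the variable $F$ in \eqref{bayes}. By \eqref{bayes} and $B_{i,t'}\ge0$,
\begin{align}
\Omega_{i,t}&\ge F-G,\label{over}\\
B_{i,t'}&\ge G-F-rL\quad\text{outside }\mathcal E_i.\label{under}
\end{align}

Let $j=1$, and take $x=\sqrt{L/(16K_1)}$. The assumption $\varphi_1(\beta)\ge K_0L$ means that $\beta\ge(K_0^2-1)L$. For large $K_0$, we thus have $1\le x\le\kappa\sqrt\beta$ and $x\sqrt\beta\ge rL+1$. Outside $\mathcal E_i$ we have $B_{i,t'}\le1$, so \eqref{under} gives $F\ge G-x\sqrt G$. Hence $p_-\le\epsilon_1<\min\{1/2,e^{-K_1x^2}\}$, and Lemma~\ref{lem_anti} forces $p_+>1/2$. By \eqref{over},
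\begin{equation}
\E[\min\{\Omega_{i,t},\beta\}]\ge\tfrac12x\sqrt\beta\ge c\varphi_1(\beta).
\end{equation}

Let $j\ge2$, and put $z\triangleq\beta/L^2$. By \eqref{props},
\begin{equation}\label{zlarge}
\varphi_j(\beta)\le\sqrt j\,\varphi_1(\psi(\beta))=\sqrt j\,L\Big(2+\sqrt{z\log(1+z)}\Big)^{1/2}\le KL(1+z)^{1/3}.
\end{equation}
So $z$ is large if $K_0$ is. Take $x=\sqrt{(\log z)/(6K_1)}$ and $\beta'\triangleq x\sqrt\beta/2$. For large $z$,
\begin{equation}
1\le x\le\kappa\sqrt\beta,\qquad e^{-K_1x^2}=z^{-1/6}\le\tfrac12,\qquad\max\{rL,c\psi(\beta)\}\le\beta'\le\beta.
\end{equation}

If $p_+\ge z^{-1/6}$, then \eqref{over} and \eqref{zlarge} give
\begin{equation}
\E[\min\{\Omega_{i,t},\beta\}]\ge z^{-1/6}\sqrt\beta=Lz^{1/3}\ge c\varphi_j(\beta).
\end{equation}

Otherwise, Lemma~\ref{lem_anti} forces $p_->1/2$. By \eqref{under}, $B_{i,t'}\ge\beta'$ with probability at least $1/2-\epsilon_j$. By Markov's inequality, $\PP[\mathcal E_i|\mathcal F_{i,t'}]>\epsilon_{j-1}$ with probability at most $1/8$. So with probability at least $1/4$, \eqref{hyp} holds with $(t',j-1,\beta')$ in place of $(t,j,\beta)$. Moreover,
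\begin{equation}
\varphi_{j-1}(\beta')\ge c\varphi_{j-1}(\psi(\beta))=c\varphi_j(\beta),
\end{equation}
so the induction hypothesis applies if $K_0$ is large enough. Since $\min\{\Omega_{i,t},\beta\}\ge\min\{\Omega_{i,t'},\beta'\}$, the claim follows.

\subsection{Proof of Lemma~\ref{lem_push}}\label{pf_push}
Put $\delta\triangleq2\Delta_0/(nC)<1$ and $N\triangleq\lfloor c_2nL/\Delta_0^2\rfloor$, where $c_2\le1$ is a small constant, and take $c_1=c_2/8$. Then $1\le N\le n^2$ and $N\ge c_2nL/(2\Delta_0^2)$.

Let $\PP'$ be the distribution of the first $N$ slots when the same encoder is used over the channel $W'(y|x)\triangleq(1-\delta)W(y|x)+\delta Q(y)$. By \eqref{kkt} and $\sum_yQ(y)\imath(x,y)\le0$, each term of $I_N$ has conditional mean at most $(1-\delta)C$ under $\PP'$. Hence $N\log M-I_N$ is at least $N\Delta_0$ minus a zero-mean variable of variance at most $KNn$. By Chebyshev's inequality, the event $\mathcal B\triangleq\{N\log M-I_N\ge N\Delta_0/2\}$ satisfies
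\begin{equation}
\PP'[\mathcal B]\ge1-\frac{Kn}{N\Delta_0^2}\ge1-\frac{K}{c_2L}\ge\frac12.
\end{equation}
Bounding each single-letter divergence by the $\chi^2$-divergence, we have $D(\PP'\|\PP)\le KNn\delta^2\le L/20$ for small $c_2$. By data processing, $D(\PP'\|\PP)\ge\frac12\log\frac1{\PP[\mathcal B]}-\log2$, so $\PP[\mathcal B]\ge\frac14e^{-L/10}$.

Since $\E[\exp(-\sum_{s\le N}w_s)]=1$, the event $\sum_{s\le N}w_s<-L$ has probability at most $e^{-L}$. By \eqref{balance}, with probability at least $e^{-L/8}$,
\begin{equation}
B_N\ge\frac{N\Delta_0}2-L\ge\frac{c_2nL}{4\Delta_0}-L\ge\frac{c_1nL}{\Delta_0},
\end{equation}
where the last step holds because $n/\Delta_0\ge\sqrt{n/L}$ is large.

\section{Achievability proof of Theorem~\ref{thm_main}}\label{app_ach}
\subsection{Achievability proof}
We may realize the channel by drawing in advance an output for every symbol of every packet's true codeword, and revealing it when that symbol is sent. The cumulative information densities of the packets are then independent random walks with bounded i.i.d.\ steps of mean $C$.

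Under \eqref{rule}, a packet requests at most $Kn$ symbols in total, and its deficits never exceed $Kn$. For a given packet, let $D$ be the largest absolute deviation of an increment of its walk from its mean, over all intervals within these first $Kn$ steps. By the maximal form of Hoeffding's inequality,
\begin{equation}\label{subg}
\PP[D>y]\le2e^{-cy^2/n},\qquad y\ge0.
\end{equation}

Lemma~\ref{lem_clear}, stated next, describes the clearing rule.

\begin{lemma}\label{lem_clear}
Let $a$ be a sufficiently large constant. Suppose that a deficit $G\in(0,Kn]$ is cleared by \eqref{rule} in $j\le k$ rounds, and let $G_{\mathrm f}$ be the final deficit. Then:
\begin{itemize}
\item[(i)] $\PP[G_{\mathrm f}>0]\le e^{-3L}$;
\item[(ii)] $\E[G_{\mathrm f}^-]\le K\varphi_j(G)$ and $G_{\mathrm f}^-\le K(\varphi_j(G)+D)$;
\item[(iii)] every piece after the first has length at most $K(\sqrt{nL}+D)$.
\end{itemize}
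\end{lemma}
\begin{proof}
Appendix~\ref{pf_clear}.
\end{proof}

A false codeword is independent of the outputs drawn for its packet, so the exponential of its information density is a martingale of mean $1$. Its information density therefore reaches $\gamma$ at some time with probability at most $e^{-\gamma}$. Since $M\le e^{\gamma-2L}$, false codewords contribute at most $e^{-2L}$ to the error probability.

If $k=1$, we take $\gamma=nC-K\sqrt{nL}$ with $K$ so large that $\ell_1(\gamma)\le n$, and $M=\lfloor e^{\gamma-2L}\rfloor$. Each packet is sent as a single piece in its own slot. Lemma~\ref{lem_clear}(i) and $\Gamma\ge\sqrt{nL}$ complete the proof in this case.

Let $k\ge2$. Let $N_i$ be the total number of symbols that packet $i$ would send if it were never abandoned. We call slot $i$ \emph{loaded} if $\rho_i\ge b/16$, and \emph{full} if all its $n'$ payload symbols are used. Note that $\rho_i$ is determined by the walks of packets $1,\dots,i-1$. We write $\E_i$ for expectation given those walks.

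\begin{lemma}\label{lem_drift}
Let $\theta\triangleq40L/b$, and let $K_2$ in \eqref{params} be sufficiently large. Then $\E_i[e^{\theta(N_i-n')}]\le e^L$. If slot $i$ is loaded, then $\E_i[e^{\theta(N_i-n')}]\le e^{-\theta\Gamma}$.
\end{lemma}
\begin{proof}
Appendix~\ref{pf_drift}.
\end{proof}

We bound the probability that packet $i$ is abandoned. By Lemma~\ref{lem_clear}(iii), \eqref{subg}, and the last bound in \eqref{scales}, it requests a minor piece longer than $b/(16T^2)$ with probability at most $e^{-3L}$.

To treat the carry, let $\Pi_l$ be the number of symbols that packets $1,\dots,l$ send after slot $l$, with $\Pi_0=0$. Minor pieces contribute at most $b/16$ to $\Pi_l$, and the rest is the carry of packet $l$. So if $\Pi_l>b/8$, that carry exceeds $b/16$, slot $l$ is full, and slot $l+1$ is loaded. In a full slot, $\Pi_l\le\Pi_{l-1}+N_l-n'$.

Suppose that packet $i$ requests a carry longer than $b/4$. Then slot $i$ is full, and the request is at most $N_i-(n'-\rho_i)\le\Pi_{i-1}+N_i-n'$. Let $j<i$ be the last index with $\Pi_j\le b/8$. Then
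\begin{equation}\label{excursion}
\sum_{l=j+1}^i(N_l-n')>\frac b8,\quad\text{and slots }j+2,\dots,i\text{ are loaded.}
\end{equation}
For fixed $j$, Markov's inequality and successive conditioning with Lemma~\ref{lem_drift} bound the probability of \eqref{excursion} by $e^{-\theta b/8}e^Le^{-(i-j-1)\theta\Gamma}$. Since $\theta b/8=5L$ and $\theta\Gamma\ge1/n$, the sum over $j$ is at most $(n+1)e^{-4L}\le e^{-3L}$.

Packet $i$ is decoded correctly unless one of its $T$ headers is wrong, a false codeword reaches $\gamma$, the packet is abandoned, or its final deficit is positive. Therefore,
\begin{equation}
\PP[\hat S_i\ne S_i]\le(T+1)e^{-2L}+3e^{-3L}\le\epsilon.
\end{equation}
By \eqref{params} and $\Gamma\ge L$, we have $\log M\ge nC-K\Gamma$.

\subsection{Proof of Lemma~\ref{lem_clear}}\label{pf_clear}
A round of length $\ell$ changes a deficit $G$ to $G'=G-C\ell-\xi$, where $\xi$ is a centered sum of $\ell$ steps. We have $|\xi|\le D$, $\E|\xi|\le K\sqrt\ell$, and $\PP[\pm\xi\ge y]\le e^{-cy^2/\ell}$.

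Consider the last round, with $G>0$. Since $\varphi_1(G)\le L+G$, we have $\ell\le(1+a+C)(L+G)/C$. The event $G'>0$ requires $\xi<-a\varphi_1(G)$, which has probability at most $\exp\{-ca^2L/(1+a+C)\}$. For large $a$, this proves (i). Also $(G')^-\le a\varphi_1(G)+C+|\xi|$, which proves (ii) for $j=1$.

Consider an earlier round, with $G>0$. Here $\ell\le G/C$, and \eqref{rule} gives
\begin{equation}\label{round}
(G')^+\le K\psi(G)+|\xi|,\qquad(G')^-\le(\xi-a\psi(G))^+.
\end{equation}
By \eqref{props}, $\E[(G')^+]\le K\psi(G)$. Integrating the tail of $\xi$, we obtain for large $a$
\begin{equation}
\E[(G')^-]\le K\sqrt G\,e^{-ca^2\psi(G)^2/G}\le K\sqrt G\,(1+G/L^2)^{-1/2}\le KL.
\end{equation}
If $G'\le0$, nothing more is sent. By induction on $j$ and the concavity of $\varphi_{j-1}$,
\begin{equation}
\E[G_{\mathrm f}^-]\le KL+K\varphi_{j-1}\big(\E[(G')^+]\big)\le K\varphi_j(G).
\end{equation}
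Since $\varphi_{j-1}$ is $1$-Lipschitz, \eqref{round} also gives $\varphi_{j-1}((G')^+)\le K\varphi_j(G)+D$ and $(G')^-\le D$. The second bound in (ii) follows by the same induction.

Finally, a piece requested at deficit $G'$ has length at most $K(L+(G')^+)$, and $\psi(Kn)\le K\sqrt{nL}$ by \eqref{range}. Thus \eqref{round} implies (iii).

\subsection{Proof of Lemma~\ref{lem_drift}}\label{pf_drift}
The constants $K$ in this proof do not depend on $K_2$. Let $G_{\mathrm f}$ be the final deficit of packet $i$ if it is never abandoned. Let $\xi_{\mathrm f}$ be the value of its walk after $N_i$ steps, minus $CN_i$. Then $G_{\mathrm f}=\gamma-CN_i-\xi_{\mathrm f}$, so by \eqref{params},
\begin{equation}\label{Jdef}
C(N_i-n')\le J-K_2\Gamma,\qquad J\triangleq G_{\mathrm f}^--\xi_{\mathrm f}.
\end{equation}
Given the earlier walks, $N_i$ is a bounded stopping time of the walk of packet $i$. Thus $\E_i[\xi_{\mathrm f}]=0$, and $|\xi_{\mathrm f}|\le D$. We claim that
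\begin{align}
&N_i-n'\le K(\Gamma+D)&&\text{always},\label{always}\\
&\E_i[J]\le K\Gamma,\quad|J|\le K(\Gamma+D)&&\text{if slot $i$ is loaded}.\label{loaded}
\end{align}

If the deadline is not tight, both follow from Lemma~\ref{lem_clear}(ii), since $\varphi_k(\gamma)\le K\Gamma$.

If it is tight, the deficit after slot $i$ is $G=C\rho_i-K_2\Gamma-\xi$, where $\xi$ is a centered sum of $n'-\rho_i$ steps. Hence $G^+\le Cb+|\xi|$ and $G^-\le K_2\Gamma+D$. We apply Lemma~\ref{lem_clear}(ii) given $G$. Using $\varphi_{k-1}(b)=\Gamma$, the concavity and Lipschitz properties, and $\E_i|\xi|\le K\sqrt n\le Kb$, we obtain
\begin{equation}
G_{\mathrm f}^-\le G^-+K(\Gamma+D),\qquad\E_i[G_{\mathrm f}^-]\le\E_i[G^-]+K\Gamma.
\end{equation}
Together with \eqref{Jdef}, this proves \eqref{always}. By \eqref{scales}, $K_2\Gamma\le Cb/32$ for large $A$. So in a loaded slot, $G^-\le(\xi-Cb/32)^+\le D$, and $\E_i[G^-]\le K\sqrt n\,e^{-cb^2/n}\le1$ by \eqref{scales} and \eqref{range}. This proves \eqref{loaded}.

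In a loaded slot, \eqref{loaded} and \eqref{subg} imply that for all $\lambda>0$,
\begin{equation}\label{mgf}
\E_i[e^{\lambda J}]\le\exp\{K\lambda\Gamma+K\lambda^2n\}.
\end{equation}
Indeed, if $\lambda\Gamma\ge1$, we use $\E[e^{K\lambda D}]\le Ke^{K\lambda^2n}$ and absorb the prefactor into $e^{K\lambda\Gamma}$. If $\lambda\Gamma<1$, we use that $J-\E_i[J]$ is sub-Gaussian with variance proxy $K(n+\Gamma^2)$, and that $\lambda^2\Gamma^2\le\lambda\Gamma$.

By \eqref{scales}, $\theta n\le40\Gamma$. Taking $\lambda=\theta/C$ in \eqref{mgf} and using \eqref{Jdef}, we obtain
\begin{equation}
\E_i[e^{\theta(N_i-n')}]\le\exp\{(K-K_2/C)\theta\Gamma\}\le e^{-\theta\Gamma}
\end{equation}
for large $K_2$. In an arbitrary slot, \eqref{always} and \eqref{subg} give $\E_i[e^{\theta(N_i-n')}]\le Ke^{K\theta\Gamma}$. This is at most $e^L$, since $\theta\Gamma=40L\Gamma/b$ and $\Gamma/b$ is small by \eqref{scales}.

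\section{Proof of Theorem~\ref{thm_noisy}}\label{app_noisy}
The code for $k=1$ in Appendix~\ref{app_ach} uses no feedback and has backoff at most $K\sqrt{nL}$.

For the converse, let $V(y|x,\tilde y)$ be the conditional distribution of $Y$ given $(X,\tilde Y)$ under $\tilde W$. It is a non-degenerate DMC. The encoder never observes $Y$. We may therefore first generate $U$, the packets, and the entire sequence of pairs $(X,\tilde Y)$, and then pass these pairs through $V$.

Consequently, given $\mathcal F_{i,i-1}$, the outputs in slots $i,\dots,i+T-1$ are those of $V$ used without feedback, and Lemma~\ref{lem_anti} applies to them. Relations \eqref{bayes} and \eqref{exc} are unchanged. The case $j=1$ of Lemma~\ref{lem_waste} thus holds with $t=i-1$ and $r=T$.

The inequality in \eqref{budget} also remains valid, by \eqref{kkt} and the convexity of divergence, because the distribution of each output given $U$, $S^N$ and the past outputs is a mixture of rows of $W$. Since $\varphi_1(nC/2)\ge K_0L$ by \eqref{range}, Step~2 of Appendix~\ref{conv_main} applies with $k=1$ and does not need Step~1. It gives $\Delta\ge c\varphi_1(n)\ge c\sqrt{nL}$.

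\end{document}
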